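\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}

\newtheorem{theo}{Theorem}
\newtheorem{defi}[theo]{Definition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hil}{\mathcal{H}}
\newcommand{\vn}{\mathcal{R}(\Gamma)}
\newcommand{\iso}{\mathscr{T}}
\newcommand{\RW}{\mathscr{W}}
\newcommand{\com}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\sd}{\,\triangle\,}

\title{Density and connectivity of Riesz wavelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the Riesz wavelets form a dense and path-connected subset of $L^2(\R)$, which answers two questions of Larson. More generally, for every expansive real dilation of $\R^n$ the set of Riesz wavelets is dense, contractible and locally path connected. Density holds for every countable group of dilations that admits a wavelet set, and in the dyadic case on the line it holds even for smooth Riesz wavelets with compact support. The proofs cut a wavelet system along projections of a group von Neumann algebra. By means of a Helson map they also apply to nonabelian groups of translations, as we show for the Heisenberg group.
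\end{abstract}

\section{Introduction}

The topology of sets of wavelets has been studied since the work of Dai and Larson \cite{DL}. The Wutam Consortium \cite{Wut} proved that the orthonormal wavelets arising from a multiresolution analysis form a path-connected set, and Speegle \cite{Spe} proved the same for wavelet sets. A function $\psi\in L^2(\R)$ is a \emph{Riesz wavelet} if $\{2^{j/2}\psi(2^jx-k)\}_{j,k\in\Z}$ is a Riesz basis of $L^2(\R)$. Larson \cite{La1,La2} asked whether the set of Riesz wavelets is dense in $L^2(\R)$, and whether it is path connected. Both questions are listed as open in the survey of Bownik and Rzeszotnik \cite[Problem 2.4 and Section 2.1]{BR}.

The closest results concern frames. Bownik \cite{Bow07} proved that frame wavelets are dense and path connected. Cabrelli and Molter \cite{CM} obtained density independently, and Han and Larson \cite{HL} showed that the approximating frames can be taken asymptotically tight. Tight frame wavelets are not dense \cite{Bow09}. For Riesz bases, an approximation theorem was proved in \cite{CM}, but with a dilation and a lattice that change with the accuracy. The difficulty with fixed dilation and lattice is that a perturbation has to make a system complete and remove its redundancy at the same time.

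We answer both questions affirmatively. Our tool is the classical Fourier fiberization and, to include nonabelian translations, the more general Helson map of Barbieri, Hern\'andez and Paternostro \cite{BHP}, which turns a square integrable representation of a discrete group $\Gamma$ into right multiplication on an $L^2$ space over the von Neumann algebra $\vn$. It allows us to cut a generator by any projection of $\vn$, and this multiplies the synthesis operator of its wavelet system on the right. Cutting by a projection that commutes with translations and dilations multiplies the same operator on the left. The vectors left unchanged by two such cuts form what we call a corner. If a Bessel vector $f$ lies in a corner and an orthonormal wavelet $\eta$ is orthogonal to that corner, then $f+t\eta$ is a Riesz wavelet, however small $t\neq0$ is. The problem is thus reduced to finding orthonormal wavelets that avoid corners filling almost the whole space.

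Section \ref{sec:prel} fixes the setting, and Section \ref{sec:corners} contains the perturbation result just described, Theorem \ref{theo:perturbation}. In Section \ref{sec:criteria} we derive from it a criterion for density in terms of the support of a bracket, Theorem \ref{theo:density}, and a criterion for contractibility, Theorem \ref{theo:homotopy}.

Larson's questions are answered in Section \ref{sec:euclid}. Theorem \ref{theo:expansive} shows that, for every expansive real matrix, the Riesz wavelets are dense in $L^2(\R^n)$, form a contractible set, and meet every connected open set in a path-connected set. Theorem \ref{theo:groups} extends density to all countable dilation groups with a wavelet set.

Section \ref{sec:smooth} shows that density does not depend on badly localized functions. By Theorem \ref{theo:smooth}, every element of $L^2(\R)$ is a limit of dyadic Riesz wavelets in $C_c^\infty(\R)$, with any prescribed number of vanishing moments.

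Two further cases are examined in Section \ref{sec:examples}:
\begin{enumerate}
\item On the Heisenberg group, where the translations do not commute, Riesz wavelets are again dense and form a contractible set.
\item The dyadic Riesz wavelets whose dual basis is also a wavelet system form a nowhere dense set. So the answer to Larson's density question is negative for biorthogonal wavelets.
\end{enumerate}

\section{Preliminaries}\label{sec:prel}

We collect here the facts on Helson maps that we need and describe wavelet systems in their terms. Hilbert spaces are complex and separable, projections are orthogonal, and $I$ is the identity operator. We write $|E|$ for the Lebesgue measure of a set $E$ and $\one_E$ for its characteristic function. The Fourier transform is $\wh f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$.

\subsection{Brackets and Helson maps}

Let $\Gamma$ be a countable group, $\rho$ its right regular representation on $\ell_2(\Gamma)$, and $\vn$ the von Neumann algebra generated by $\rho(\Gamma)$. The trace on $\vn$ is $\tau(F)=\langle F\delta_e,\delta_e\rangle$, and $L^p(\vn)$ denotes the associated noncommutative $L^p$ space. The operators $\rho(\gamma)^*$ form an orthonormal basis of $L^2(\vn)$, and their finite linear combinations are called polynomials. By the Kaplansky density theorem, every $F\in\vn$ is the $\|\cdot\|_2$-limit of a sequence of polynomials that is bounded in operator norm. The support projection of a positive $F\in L^1(\vn)$ is denoted by $s_F$, and belongs to $\vn$.

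A unitary representation $\Pi$ of $\Gamma$ on $\Hil$ is \emph{dual integrable} if there is a sesquilinear map $[\cdot,\cdot]:\Hil\times\Hil\to L^1(\vn)$, the bracket, with $\langle\varphi,\Pi(\gamma)\psi\rangle=\tau([\varphi,\psi]\rho(\gamma))$. We use three results of \cite{BHP}.
\begin{itemize}
\item[I)] $\Pi$ is dual integrable if and only if it has a \emph{Helson map}. This is a linear isometry $\iso:\Hil\to L^2((\mathcal M,\nu),L^2(\vn))$, for some $\sigma$-finite measure space $(\mathcal M,\nu)$, such that $\iso[\Pi(\gamma)\varphi]=\iso[\varphi]\rho(\gamma)^*$ \cite[Th.~8]{BHP}.
\item[II)] In this case $[\varphi,\psi]=\int_{\mathcal M}\iso[\psi](x)^*\iso[\varphi](x)\,d\nu(x)$ \cite[Prop.~10]{BHP}.
\item[III)] $\iso[\Hil]F\subset\iso[\Hil]$ for all $F\in\vn$ \cite[Th.~20]{BHP}.
\end{itemize}
From now on $\Pi$ is dual integrable. By III) we may define
$$
\varphi\cdot F=\iso^{-1}\big[\iso[\varphi]F\big],\qquad \varphi\in\Hil,\ F\in\vn .
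$$
The map $\varphi\mapsto\varphi\cdot F$ is bounded, with adjoint $\varphi\mapsto\varphi\cdot F^*$. We have $(\varphi\cdot F)\cdot G=\varphi\cdot(FG)$ and $\varphi\cdot\rho(\gamma)^*=\Pi(\gamma)\varphi$. By II),
\begin{equation}\label{eq:norm}
\|\varphi\cdot F\|^2=\big\|[\varphi,\varphi]^{\frac12}F\big\|_2^2 .
\end{equation}

\begin{lem}\label{lem:module}
Let $\varphi\in\Hil$ and $F\in\vn$.
\begin{itemize}
\item[i)] If $\{F_m\}$ is bounded in $\vn$ and $\|F_m-F\|_2\to0$, then $\varphi\cdot F_m\to\varphi\cdot F$.
\item[ii)] If a bounded operator $Q$ commutes with $\Pi(\Gamma)$, then $Q(\varphi\cdot F)=(Q\varphi)\cdot F$.
\item[iii)] If $\gamma_1,\dots,\gamma_d\in\Gamma$ commute and $h$ is a bounded Borel function on $\T^d$, then
$\varphi\cdot h(\rho(\gamma_1)^*,\dots,\rho(\gamma_d)^*)=h(\Pi(\gamma_1),\dots,\Pi(\gamma_d))\varphi$.
\end{itemize}
\end{lem}
\begin{proof}
For $G\in\vn$ we have $\|G(F_m-F)\|_2\le\|G\|\,\|F_m-F\|_2\to0$. Since $\{F_m\}$ is bounded, the convergence extends by density to all $G\in L^2(\vn)$. Taking $G=[\varphi,\varphi]^{1/2}$ and using \eqref{eq:norm} gives i). Statement ii) is clear for polynomials, and follows in general from i). The identity in iii) holds for trigonometric polynomials $h$. By i) and the spectral theorem it is preserved under bounded pointwise limits, so it holds for all bounded Borel functions.
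\end{proof}

\subsection{Wavelet systems}

Fix a countable family $\{D_j\}_{j\in J}$ of unitary operators on $\Hil$, which we call dilations. We denote by $\com$ the von Neumann algebra of operators that commute with all $\Pi(\gamma)$ and all $D_j$.

\begin{defi}
A vector $\psi\in\Hil$ is a Bessel vector, a Riesz wavelet, or an orthonormal wavelet if the system $\{D_j\Pi(\gamma)\psi:j\in J,\gamma\in\Gamma\}$ is, respectively, a Bessel sequence, a Riesz basis of $\Hil$, or an orthonormal basis of $\Hil$. The set of Riesz wavelets, with the norm topology of $\Hil$, is denoted by $\RW$.
\end{defi}

For a finitely supported sequence of polynomials $\{F_j\}$ put
\begin{equation}\label{eq:synthesis}
T_\psi\{F_j\}=\sum_{j\in J}D_j(\psi\cdot F_j).
\end{equation}
This operator sends the natural orthonormal basis of $\mathcal K=\ell_2(J,L^2(\vn))$ to the wavelet system of $\psi$. Hence $\psi$ is a Bessel vector exactly when $T_\psi$ extends to a bounded operator from $\mathcal K$ to $\Hil$. It is a Riesz wavelet when this extension is invertible, and an orthonormal wavelet when it is unitary. The Bessel vectors form a linear space, on which $\psi\mapsto T_\psi$ is linear. For a Bessel vector, Lemma \ref{lem:module} i) shows that \eqref{eq:synthesis} remains valid for all finitely supported sequences in $\vn$.

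\section{Corners and Riesz wavelets}\label{sec:corners}

Let $P\in\vn$ and $Q\in\com$ be projections. By Lemma \ref{lem:module} ii), the projections $Q$ and $\varphi\mapsto\varphi\cdot P$ commute, so their product is a projection of $\Hil$.

\begin{defi}
The corner $\Hil(Q,P)$ is the range of the projection $R_{Q,P}\varphi=Q(\varphi\cdot P)$.
\end{defi}

All Riesz wavelets in this paper are produced by the following theorem.

\begin{theo}\label{theo:perturbation}
Let $\eta$ be an orthonormal wavelet that is orthogonal to $\Hil(Q,P)$, and let $f\in\Hil(Q,P)$ be a Bessel vector. Then $f+t\eta$ is a Riesz wavelet for every scalar $t\ne0$, and
\begin{equation}\label{eq:inverse}
T_{f+t\eta}^{-1}=t^{-1}T_\eta^*-t^{-2}\,T_\eta^*T_fT_\eta^* .
\end{equation}
\end{theo}

We first compute the effect of $R_{Q,P}$ on synthesis operators. Let $P^\sharp$ be the projection of $\mathcal K$ given by $P^\sharp\{F_j\}=\{PF_j\}$.

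\begin{lem}\label{lem:corner}
If $\psi$ is a Bessel vector, so is $R_{Q,P}\psi$, and $T_{R_{Q,P}\psi}=Q\,T_\psi P^\sharp$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:module} ii), $(R_{Q,P}\psi)\cdot F=Q(\psi\cdot PF)$ for $F\in\vn$. Since $Q$ commutes with every $D_j$, formula \eqref{eq:synthesis} gives the identity on finitely supported sequences. Its right hand side is bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:perturbation}]
By Lemma \ref{lem:corner} we have $T_f=QT_fP^\sharp$ and $QT_\eta P^\sharp=0$. Taking adjoints in the second identity gives $P^\sharp T_\eta^*Q=0$. Therefore $N=T_\eta^*T_f$ satisfies
$$
N^2=T_\eta^*QT_f\,\big(P^\sharp T_\eta^*Q\big)\,T_fP^\sharp=0 .
$$
So $tI+N$ is invertible, with inverse $t^{-1}I-t^{-2}N$. As $T_\eta$ is unitary, $T_{f+t\eta}=T_\eta(tI+N)$ is invertible and \eqref{eq:inverse} holds.
\end{proof}

The corners that a given vector avoids can be read from a bracket.

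\begin{prop}\label{prop:support}
A vector $\eta$ is orthogonal to $\Hil(Q,P)$ if and only if $P\le I-s_{[Q\eta,Q\eta]}$.
\end{prop}
\begin{proof}
Since $R_{Q,P}\eta=(Q\eta)\cdot P$, by \eqref{eq:norm} it vanishes if and only if $[Q\eta,Q\eta]^{1/2}P=0$. This is equivalent to $s_{[Q\eta,Q\eta]}P=0$.
\end{proof}

\begin{rem}
Riesz wavelets were parametrized in \cite{DL} by the invertible elements of the local commutant at an orthonormal wavelet. In that language, $T_fT_\eta^*$ is an element of the local commutant at $\eta$ whose square is zero. Perturbing a truncation of $f$ by a small auxiliary function is also the way in which density was obtained for frames in \cite{Bow07}. The corner condition is what excludes redundancy.
\end{rem}

\section{Criteria for density and connectivity}\label{sec:criteria}

We now let the corners grow. A sequence of orthonormal wavelets gives density.

\begin{theo}\label{theo:density}
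Suppose that the Bessel vectors are dense in $\Hil$, and that there are orthonormal wavelets $\eta_k$ and projections $Q_k\in\com$ such that
$$
Q_k\to I\ \text{ strongly},\qquad \tau\big(s_{[Q_k\eta_k,Q_k\eta_k]}\big)\to0 .
$$
Then $\RW$ is dense in $\Hil$.
\end{theo}
\begin{proof}
Let $P_k=I-s_{[Q_k\eta_k,Q_k\eta_k]}$. Then $\|I-P_k\|_2\to0$, so $R_{Q_k,P_k}\to I$ strongly by Lemma \ref{lem:module} i). Let $f$ be a Bessel vector. By Lemma \ref{lem:corner}, Proposition \ref{prop:support} and Theorem \ref{theo:perturbation}, the vectors $R_{Q_k,P_k}f+\frac1k\eta_k$ are Riesz wavelets. They converge to $f$ because $\|\eta_k\|=1$.
\end{proof}

A continuous family of orthonormal wavelets allows us to approximate all vectors at once.

\begin{theo}\label{theo:homotopy}
Suppose that the Bessel vectors are dense in $\Hil$. Let $P_k\in\vn$ and $Q_k\in\com$, $k\ge1$, be increasing sequences of projections with $\tau(P_k)\to1$ and $Q_k\to I$ strongly. Suppose that there is a continuous path $\{\eta_t\}_{t\ge1}$ of orthonormal wavelets such that
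$$
\eta_t\perp\Hil(Q_k,P_k)\qquad\text{whenever }t\ge k .
$$
Then there is a continuous map $\Theta:\Hil\times[0,1]\to\Hil$ such that, for all $f\in\Hil$,
$$
\Theta(f,0)=f,\qquad\Theta(f,s)\in\RW\ \text{ for }0<s\le1,\qquad\Theta(f,1)=\eta_1 .
$$
\end{theo}
\begin{proof}
By the Gram--Schmidt process, $\Hil$ has an orthonormal basis of Bessel vectors. Let $E_k$ be the projection onto the span of its first $k$ elements. Put $L_0=0$ and $L_k=R_{Q_k,P_k}E_k$, and define
$$
L(t)=(k+1-t)L_{k-1}+(t-k)L_k,\qquad k\le t\le k+1,\quad k\geq 1 .
$$
This is a norm continuous path of contractions with $L(1)=0$, and $L(t)\to I$ strongly as $t\to\infty$. The corners $\Hil(Q_k,P_k)$ increase with $k$. So, for $k\le t\le k+1$ and any $f\in\Hil$, Lemma \ref{lem:corner} shows that $L(t)f$ is a Bessel vector in $\Hil(Q_k,P_k)$. Set $\Theta(f,0)=f$ and
$$
\Theta(f,s)=L(1/s)f+s\,\eta_{1/s},\qquad0<s\le1 .
$$
These vectors are Riesz wavelets by Theorem \ref{theo:perturbation}. Continuity is clear for $s>0$. At a point $(f,0)$ it follows from
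$$
\|\Theta(g,s)-f\|\le\|g-f\|+\|L(1/s)f-f\|+s .\qedhere
$$
\end{proof}

\begin{cor}\label{cor:topology}
Under the hypotheses of Theorem \ref{theo:homotopy}:
\begin{itemize}
\item[i)] $\RW$ is dense in $\Hil$;
\item[ii)] $\RW$ is contractible, and in particular path connected;
\item[iii)] $\RW\cap\mathcal O$ is path connected for every connected open set $\mathcal O\subset\Hil$.
\end{itemize}
\end{cor}
\begin{proof}
Letting $s\to0$ gives i). The restriction of $\Theta$ to $\RW\times[0,1]$ takes values in $\RW$ and contracts it to $\eta_1$, which is ii). For iii), join two points of $\RW\cap\mathcal O$ by a path $c:[0,1]\to\mathcal O$. The path $u\mapsto\Theta(c(u),\varepsilon u(1-u))$ has the same endpoints and lies in $\RW$. By compactness it stays in $\mathcal O$ when $\varepsilon>0$ is small.
\end{proof}

\begin{rem}
The Riesz bounds of $\Theta(f,s)$ are not uniform as $s\to0$. For density this cannot be avoided, since a limit of Riesz wavelets with common bounds generates a Riesz sequence. We do not claim that two Riesz wavelets can be joined by a path with uniform bounds.
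\end{rem}

\section{Riesz wavelets in $L^2(\R^n)$}\label{sec:euclid}

The two results of this section are the following. The first one, with $n=1$ and $A=2$, answers Larson's questions. A matrix is expansive if all its eigenvalues have modulus greater than one.

\begin{theo}\label{theo:expansive}
Let $A$ be an expansive real $n\times n$ matrix, and let $\RW$ be the set of all $\psi\in L^2(\R^n)$ such that
$$
\{|\det A|^{j/2}\psi(A^jx-k):j\in\Z,\ k\in\Z^n\}
$$
is a Riesz basis of $L^2(\R^n)$. Then $\RW$ is dense in $L^2(\R^n)$ and contractible, and its intersection with every connected open set is path connected.
\end{theo}

Let $\Delta$ be a countable subgroup of $GL_n(\R)$. A measurable set $W$ is a \emph{wavelet set} for $\Delta$ if $\{W+k\}_{k\in\Z^n}$ and $\{\delta W\}_{\delta\in\Delta}$ are both partitions of $\R^n$ up to null sets.

\begin{theo}\label{theo:groups}
If $\Delta$ has a wavelet set, then the functions $\psi$ for which $\{|\det\delta|^{1/2}\psi(\delta^Tx-k):\delta\in\Delta,\ k\in\Z^n\}$ is a Riesz basis of $L^2(\R^n)$ are dense in $L^2(\R^n)$.
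\end{theo}

A linear change of variables gives both theorems for an arbitrary full rank lattice of translations. Wavelet sets exist for many nonexpansive matrices \cite{IW,BL}, and Theorem \ref{theo:groups} applies to all of them. It does not cover the dilations recently found in \cite{VV}, which have orthonormal wavelets but no wavelet set.

\subsection{Corners in the frequency domain}

We work with Fourier transforms, so that $\Hil=L^2(\R^n)$, $\Gamma=\Z^n$, and
$$
\Pi(k)g(\xi)=e^{-2\pi ik\cdot\xi}g(\xi),\qquad D_\delta g(\xi)=|\det\delta|^{-\frac12}g(\delta^{-1}\xi).
$$
Let $C=[-\frac12,\frac12)^n$. The algebra $\mathcal R(\Z^n)$ is identified with the bounded $\Z^n$-periodic functions, and $\tau$ with integration over $C$. A Helson map is the fiberization $g\mapsto\{g(\cdot+k)\}_{k\in\Z^n}$, see \cite[Section 7.1]{BHP}, and $g\cdot F$ is the pointwise product. A periodic measurable set $X$ therefore defines a projection $P_X\in\mathcal R(\Z^n)$ of trace $|X\cap C|$. Multiplication by the characteristic function of a $\Delta$-invariant measurable set $Y$ is a projection $Q_Y\in\com$. The corresponding corner is
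\begin{equation}\label{eq:rectangle}
\Hil(Q_Y,P_X)=L^2(X\cap Y).
\end{equation}
If $W$ is a wavelet set, then $\one_W$ is an orthonormal wavelet. We shall also use a standard estimate.

\begin{lem}\label{lem:schur}
For $g\in L^2(\R^n)$,
$$
\|T_g\|^2\le\Big\|\sum_{k\in\Z^n}|g(\cdot+k)|\Big\|_\infty\,\Big\|\sum_{\delta\in\Delta}|g(\delta^{-1}\cdot)|\Big\|_\infty .
$$
If $\Delta$ has a wavelet set, the Bessel vectors are dense.
\end{lem}
\begin{proof}
By the Cauchy--Schwarz inequality,
$$
\Big|\sum_\delta D_\delta(F_\delta g)(\xi)\Big|^2\le\Big(\sum_\delta|g(\delta^{-1}\xi)|\Big)\sum_\delta|\det\delta|^{-1}\big(|F_\delta|^2|g|\big)(\delta^{-1}\xi).
$$
Integrating, changing variables and using the periodicity of $F_\delta$ gives the estimate. If $W$ is a wavelet set, the estimate shows that a bounded function supported in one of the sets $\delta W\cap(W+k)$ is a Bessel vector. These sets partition $\R^n$, so such functions span a dense subspace.
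\end{proof}

\subsection{Expansive dilations}

Let $B=A^T$, $\Delta=\{B^j\}_{j\in\Z}$ and $q=|\det B|>1$. We need a path of wavelet sets that avoid larger and larger corners. They are built by the Schr\"oder--Bernstein argument, as in \cite{DLS}, and the use of a continuous parameter in such constructions goes back to \cite{Spe}.

\begin{prop}\label{prop:path}
There are increasing sequences of periodic sets $X_k$ and of $\Delta$-invariant sets $Y_k$, each exhausting $\R^n$ up to a null set, and wavelet sets $W_t$, $t\ge1$, such that $t\mapsto\one_{W_t}$ is continuous in $L^2(\R^n)$ and $|W_t\cap X_k\cap Y_k|=0$ for $t\ge k$.
\end{prop}
\begin{proof}
Choose a norm on $\R^n$ for which $\|B^{-1}\|<1$, and an open ball $U$ of this norm, centered at $0$, with $BU\subset C$. The set $\Omega=BU\setminus U$ has nonempty interior, and $\{B^j\Omega\}_{j\in\Z}$ is a partition of $\R^n\setminus\{0\}$. Choose pairwise disjoint open balls $O_k\subset\Omega$, $k\ge1$. Since $B$ is expansive, there are $j_k\ge1$ and $m_k\in\Z^n$ with $C+m_k\subset B^{j_k}O_k$.

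Let $t=k+s$ with $k\ge1$ and $0\le s\le1$. For $\xi\in C$ put $\kappa_t(\xi)=k+1$ if $\xi_1<s-\frac12$, and $\kappa_t(\xi)=k$ otherwise. The two definitions at an integer $t$ agree, and $\kappa_t$ differs from $\kappa_{t'}$ on a set of measure $|t-t'|$ when $t,t'\in[k,k+1]$. Define
\begin{align*}
u_t(x)&=x+m_{\kappa_t(x)},\qquad a_t(x)=B^{-j_{\kappa_t(x)}}u_t(x),&&x\in C,\\
b_t(y)&=B^{-\kappa_t(y)}y,&&y\in\Omega .
\end{align*}
The map $a_t:C\to\Omega$ is injective because $O_k$ and $O_{k+1}$ are disjoint. The map $b_t:\Omega\to C$ is injective because $B^{-k}\Omega$ and $B^{-k-1}\Omega$ are disjoint. Each of them multiplies the measure of a set by at most $q^{-1}$.

The measurable subsets of $C$, modulo null sets, form a complete metric space with the distance $|E\sd E'|$. On this space consider
$$
\Phi_t(E)=C\setminus b_t\big(\Omega\setminus a_t(E)\big).
$$
For $t,t'\in[k,k+1]$ we have
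$$
|\Phi_t(E)\sd\Phi_t(E')|\le q^{-2}|E\sd E'|,\qquad|\Phi_t(E)\sd\Phi_{t'}(E)|\le4|t-t'| .
$$
The second bound holds because replacing $a_t$ by $a_{t'}$, or $b_t$ by $b_{t'}$, changes the image of any set by a set of measure at most $2|t-t'|$. Hence $\Phi_t$ has a unique fixed point $E_t$, and $|E_t\sd E_{t'}|\le4(1-q^{-2})^{-1}|t-t'|$. Put
$$
W_t=u_t(E_t)\cup(C\setminus E_t)=u_t(E_t)\cup b_t\big(\Omega\setminus a_t(E_t)\big).
$$
By the first expression, integer translations of pieces of $W_t$ map it bijectively onto $C$. By the second, dilations of pieces of $W_t$ map it bijectively onto $a_t(E_t)\cup(\Omega\setminus a_t(E_t))=\Omega$. So $W_t$ is a wavelet set. Continuity follows from $|W_t\sd W_{t'}|\le2|E_t\sd E_{t'}|+2|t-t'|$.

Finally let
$$
X_k=\R^n\setminus\big(B^{1-k}U+\Z^n\big),\qquad Y_k=\R^n\setminus\bigcup_{i\ge k}\bigcup_{j\in\Z}B^jO_i .
$$
Both sequences increase and exhaust $\R^n$ up to a null set. If $t\ge k$, then $\kappa_t\ge k$. So $u_t(C)$ is disjoint from $Y_k$, and $b_t(\Omega)\subset B^{1-k}U$ is disjoint from $X_k$.
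\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:expansive}]
By Proposition \ref{prop:path}, Lemma \ref{lem:schur} and \eqref{eq:rectangle}, the hypotheses of Theorem \ref{theo:homotopy} hold with $\eta_t=\one_{W_t}$, $P_k=P_{X_k}$ and $Q_k=Q_{Y_k}$. The conclusion is Corollary \ref{cor:topology}.
\end{proof}

\subsection{General groups of dilations}

Without an expansive matrix we rescale a given wavelet set instead, using that scalar matrices commute with $\Delta$. The last step is again a Schr\"oder--Bernstein argument, in the form used in \cite{IW}.

\begin{proof}[Proof of Theorem \ref{theo:groups}]
Let $W$ be a wavelet set and let $N\ge1$ be an integer. Only countably many affine maps are involved, so after discarding an invariant null set we may treat all partitions as exact.

The set $V=N^{-1}W$ tiles $\R^n$ under $\Delta$ and under $N^{-1}\Z^n$. Hence its integer translates are disjoint and $|V|=N^{-n}$. The set $NW$ tiles under $\Delta$ and under $N\Z^n$. It is the disjoint union of the sets
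$$
U_r=NW\cap\big([0,1)^n+r+N\Z^n\big),\qquad r\in\{0,\dots,N-1\}^n,
$$
each of which tiles under $\Z^n$. The invariant sets $\Delta U_r$ are pairwise disjoint. So one of the $U_r$, call it $U$, satisfies $\mu(\Delta U)\le N^{-n}$, where $\mu$ is the standard Gaussian probability measure.

Let $a:U\to V$ send $\xi$ to the point of $\Delta\xi$ in $V$, and let $b:V\to U$ send $\xi$ to the point of $\xi+\Z^n$ in $U$. Both maps are injective, and affine on each of countably many measurable pieces. The set $E=\bigcup_{i\ge0}(b\circ a)^i(U\setminus b(V))$ satisfies $b(V\setminus a(E))=U\setminus E$. Therefore
$$
W_N=E\cup\big(V\setminus a(E)\big)
$$
is congruent to $U$ by integer translations and to $V$ by dilations. It is thus a wavelet set contained in $U\cup V$.

Let $X=\R^n\setminus(V+\Z^n)$, $Y=\R^n\setminus\Delta U$, $\eta_N=\one_{W_N}$ and $Q_N=Q_Y$. Then $\eta_N$ is orthogonal to $L^2(X\cap Y)$, and Proposition \ref{prop:support} gives
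$$
\tau\big(s_{[Q_N\eta_N,Q_N\eta_N]}\big)\le1-\tau(P_X)=N^{-n}.
$$
Since $\mu$ is equivalent to Lebesgue measure, $Q_N\to I$ strongly as $N\to\infty$. Theorem \ref{theo:density} and Lemma \ref{lem:schur} finish the proof.
\end{proof}

\section{Smooth Riesz wavelets}\label{sec:smooth}

The wavelets obtained so far may have discontinuous Fourier transforms. We now return to the dilation $2$ on the line and remove this defect.

\begin{theo}\label{theo:smooth}
Each of the following sets is dense in $L^2(\R)$:
\begin{itemize}
\item[i)] the dyadic Riesz wavelets $\psi$ with $\wh\psi\in C_c^\infty(\R\setminus\{0\})$;
\item[ii)] for any fixed $r\ge1$, the dyadic Riesz wavelets in $C_c^\infty(\R)$ with $r$ vanishing moments.
\end{itemize}
\end{theo}

As before we work in the frequency domain. The main step is to move most of the support of a Meyer wavelet far from the origin. This is done by a $2\times2$ rotation, in the spirit of the interpolation of wavelet sets in \cite{DL}.

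\begin{prop}\label{prop:exchange}
For every integer $m\ge2$ there are an orthonormal wavelet $\eta\in C_c^\infty(\R\setminus\{0\})$ and a compact set $Z$ with $|Z|\le6\cdot2^{-m}$, such that $\eta$ vanishes outside
$$
Z\cup\{\xi:2^m-1\le|\xi|\le2^m\}.
$$
\end{prop}
\begin{proof}
Let $\varepsilon=2^{-m-2}$. The Lemari\'e--Meyer construction \cite[Section 1.4]{HW} gives an orthonormal wavelet $g\in C_c^\infty(\R)$, supported in $S=\{\frac12-\varepsilon\le|\xi|\le1+2\varepsilon\}$, with $|g|=1$ on $S_0=\{\frac12+\varepsilon\le|\xi|\le1-2\varepsilon\}$. Recall that $\sum_k|g(\xi+k)|^2=\sum_j|g(2^j\xi)|^2=1$ for $\xi\neq0$. It follows that
\begin{equation}\label{eq:pure}
g(\xi+k)=g(2^j\xi)=0\qquad\text{for }\xi\in S_0,\ k\ne0,\ j\ne0 .
\end{equation}
In particular, two distinct points of $S_0$ are never related by an integer translation or by a dyadic dilation. Put
$$
G=\{\tfrac12+\varepsilon<|\xi|<1-2^{-m}\},\qquad\sigma(\xi)=2^{-m}\xi-\operatorname{sgn}\xi,\qquad G'=\sigma(G).
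$$
On $G'$ we have $1-2^{-m}<|\xi|<1-2^{-m-1}$, so $G$ and $G'$ are disjoint open subsets of $S_0$. For $\xi\in G$,
\begin{equation}\label{eq:cycle}
2^{-m}\xi-\sigma(\xi)\in\Z,\qquad2^m\sigma(\xi)-\xi\in\Z .
\end{equation}
The sets $G$, $G'$, $2^{-m}G$ and $2^mG'$ are pairwise disjoint, and $g$ vanishes on the last two by \eqref{eq:pure}.

Choose a real $\theta\in C_c^\infty(G)$ that equals $\frac\pi2$ on an open set $G_0$ with $|G\setminus G_0|\le2^{-m}$. Let $\eta=g$ outside the four sets, and on them define $\eta$ by
\begin{equation}\label{eq:rotation}
\begin{pmatrix}\eta(\xi)&\eta(2^{-m}\xi)\\ \eta(2^m\sigma(\xi))&\eta(\sigma(\xi))\end{pmatrix}
=\begin{pmatrix}g(\xi)&0\\0&g(\sigma(\xi))\end{pmatrix}
\begin{pmatrix}\cos\theta(\xi)&-\sin\theta(\xi)\\ \sin\theta(\xi)&\cos\theta(\xi)\end{pmatrix}
\end{equation}
for $\xi\in G$. Since $\theta$ has compact support in $G$, we have $\eta\in C_c^\infty(\R\setminus\{0\})$. The support condition holds with $Z=(S\setminus G_0)\cup2^{-m}\overline G$, because $\eta=0$ on $G_0$ and $|S\setminus G|=4\cdot2^{-m}$.

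It remains to show that $T_\eta$ is unitary. Let $X=(G\cup G')+\Z$ and $Y=\bigcup_j2^j(G\cup G')$. By \eqref{eq:pure}, $g$ vanishes on $X\sd Y$. By \eqref{eq:cycle}, $\eta$ differs from $g$ only on $X\cap Y$. Lemma \ref{lem:corner} then shows that $T_g$ and $T_\eta$ are block diagonal with respect to the projections $P_X^\sharp$ and $Q_Y$, and that they have the same block from the kernel of $P_X^\sharp$ to the kernel of $Q_Y$. That block is unitary, since $T_g$ is.

To compute the other block, let $\{F_j\}$ be a finitely supported sequence of bounded periodic functions supported in $X$. Its image is the function
$$
h(x)=\sum_i2^{-i/2}F_i(2^{-i}x)\,\eta(2^{-i}x),
$$
which lies in $L^2(Y)$. For $\xi\in G$ set
\begin{align*}
\alpha_j(\xi)&=F_j(\xi),&\beta_j(\xi)&=2^{-m/2}F_j(\sigma(\xi)),\\
\alpha_j'(\xi)&=2^{j/2}h(2^j\xi),&\beta_j'(\xi)&=2^{(j-m)/2}h(2^j\sigma(\xi)).
\end{align*}
The maps $\{F_j\}\mapsto\{(\alpha_j,\beta_j)\}$ and $h\mapsto\{(\alpha_j',\beta_j')\}$ are unitary from the range of $P_X^\sharp$ and from $L^2(Y)$, respectively, onto $\ell_2(\Z,L^2(G)^2)$. Only the terms $i=j$ and $i=j+m$ contribute to $h(2^j\xi)$ and to $h(2^{j+m}\sigma(\xi))$. Using \eqref{eq:cycle} we obtain
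$$
\begin{pmatrix}\alpha_j'\\ \beta_{j+m}'\end{pmatrix}
=\begin{pmatrix}\eta(\xi)&\eta(2^{-m}\xi)\\ \eta(2^m\sigma(\xi))&\eta(\sigma(\xi))\end{pmatrix}
\begin{pmatrix}\alpha_j\\ \beta_{j+m}\end{pmatrix}.
$$
This matrix is unitary by \eqref{eq:rotation}, so the block is unitary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:smooth}]
For i) it suffices to approximate a function $f\in C_c^\infty(\R\setminus\{0\})$. With $\eta$ and $Z$ as in Proposition \ref{prop:exchange}, let
$$
X_m=\R\setminus(Z+\Z),\qquad Y_m=(\R\setminus\{0\})\setminus\bigcup_{j\in\Z}\{\xi:1-2^{-m}\le2^j|\xi|\le1\}.
$$
These sets are open, the first is periodic, the second is dilation invariant, and $\eta$ vanishes on their intersection. The part of the support of $f$ that lies outside $X_m\cap Y_m$ has measure $O(2^{-m})$. So for large $m$ there is $\chi\in C_c^\infty(X_m\cap Y_m)$ with $\|\chi f-f\|$ as small as we wish. The function $\chi f$ is a Bessel vector by Lemma \ref{lem:schur}. By Theorem \ref{theo:perturbation}, $\chi f+t\eta\in C_c^\infty(\R\setminus\{0\})$ is a Riesz wavelet for every $t\ne0$. This proves i).

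For ii) it now suffices to approximate a Riesz wavelet $\psi$ as in i). We can write $\psi=\phi^{(r)}$ with $\phi$ in the Schwartz class. Take $\zeta\in C_c^\infty(\R)$ equal to $1$ near $0$, and let $\psi_R$ be the $r$-th derivative of $\zeta(\cdot/R)\phi$. Then $\psi_R\in C_c^\infty(\R)$ has $r$ vanishing moments. Since $\zeta(\cdot/R)\phi\to\phi$ in the Schwartz topology as $R\to\infty$,
$$
|\wh\psi(\xi)-\wh{\psi_R}(\xi)|\le\epsilon_R\min\{|\xi|,|\xi|^{-2}\},\qquad\epsilon_R\to0 .
$$
Hence $\psi_R\to\psi$ in $L^2(\R)$, and by Lemma \ref{lem:schur} the synthesis operators converge in norm. The invertible operators form an open set, so $\psi_R$ is a Riesz wavelet for large $R$.
\end{proof}

\section{Further examples}\label{sec:examples}

We close with a nonabelian application of Theorem \ref{theo:homotopy} and with a class of Riesz wavelets for which density fails.

\subsection{The Heisenberg group}

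Let $\mathbb H$ be $\R^3$ with the product $(a,b,c)(x,y,z)=(a+x,b+y,c+z+ay)$. Let $\Gamma=\Z^3\subset\mathbb H$ act on $L^2(\mathbb H)$ by left translations $\Pi$, and take as dilations the powers of $Df(x,y,z)=4f(2x,2y,4z)$. The unit cube tiles $\mathbb H$ under $\Gamma$, so the noncommutative Zak transform is a Helson map \cite[Prop.~31]{BHP}.

\begin{theo}
The Riesz wavelets for $(\Pi,D)$ are dense in $L^2(\mathbb H)$, form a contractible set, and meet every connected open set in a path-connected set.
\end{theo}
\begin{proof}
Let $K=L^2(\R)$, and let $\widetilde f(x,\omega,\lambda)$ be the Fourier transform of $f$ in $(y,z)$. The formula
$$
g(\omega,\lambda)(r)=|\lambda|^{-\frac14}\,\widetilde f\big(|\lambda|^{-\frac12}r-\omega/\lambda,\ \omega,\ \lambda\big)
$$
identifies $L^2(\mathbb H)$ unitarily with $L^2(\R^2,K)$. A direct computation gives
$$
\Pi(a,b,c)g(\omega,\lambda)=e^{-2\pi i(b\omega+c\lambda)}g(\omega+a\lambda,\lambda),\qquad Dg(\omega,\lambda)=8^{-\frac12}g(\omega/2,\lambda/4).
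$$
Let $g$ be bounded and supported in a disc that is small compared with $1$ and with its distance to the line $\lambda=0$. The supports of $D^j\Pi(a,b,c)g$ are disjoint for different pairs $(j,a)$. For each fixed $(j,a)$, Parseval's identity gives a Bessel bound $\|g\|_\infty^2$. So $g$ is a Bessel vector, and the Bessel vectors are dense.

We next construct orthonormal wavelets, following the wavelet sets of Currey and Mayeli \cite{CuM}. Put $S_a=\{0<|\lambda|\le1,\ a\le\omega/\lambda<a+1\}$ for $a\in\Z$. The set $S_0$ consists of two triangles, which form the unit square after one of them is translated by $(1,1)$. So $S_0$ tiles $\R^2$ under $\Z^2$, and the same holds for its sheared copies $S_a$. These copies partition the strip $0<|\lambda|\le1$.

Let $\ell(\lambda)$ be the integer with $4^{-\ell-1}<|\lambda|\le4^{-\ell}$. Fix an orthonormal basis $\{e_l\}_{l\ge0}$ of $K$, and put $e_l=0$ for $l<0$. For a unitary operator $V$ on $K$ define
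$$
\eta^V(\omega,\lambda)=\one_{S_0}(\omega,\lambda)\,Ve_{\ell(\lambda)} .
$$
For each $j$, the family $\{D^j\Pi(\gamma)\eta^V\}_{\gamma\in\Gamma}$ is an orthonormal basis of the space of functions whose value at $(\omega,\lambda)$ is a multiple of $Ve_{\ell(\lambda)+j}$. These spaces are mutually orthogonal and span $L^2(\R^2,K)$. Hence $\eta^V$ is an orthonormal wavelet, and it depends continuously on $V$ in the operator norm.

Let $K_k$ be the span of $e_0,\dots,e_{k-1}$, and let $Q_k\in\com$ project the values of a function onto $K_k$. By Lemma \ref{lem:module} iii), applied to the element $(0,0,1)$, there are increasing projections $P_k\in\vn$ of trace $1-2\cdot4^{-k}$ that act as multiplication by the characteristic function of $\{\operatorname{dist}(\lambda,\Z)>4^{-k}\}$. Let $\mathcal U_k$ be the set of unitaries $V$ with $VK_k\perp K_k$. For $V\in\mathcal U_k$ the function $Q_k\eta^V$ is supported in $|\lambda|\le4^{-k}$, so $\eta^V\perp\Hil(Q_k,P_k)$.

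The sets $\mathcal U_k$ are nonempty and decreasing, and each is path connected in norm. Indeed, two elements of $\mathcal U_k$ are related by $V'=RVR'$, where $R$ and $R'$ are unitaries equal to the identity on $K_k$, and the group of such unitaries is path connected. So there is a norm continuous path $V_t$, $t\ge1$, with $V_t\in\mathcal U_k$ for $t\ge k$. Corollary \ref{cor:topology} applies with $\eta_t=\eta^{V_t}$.
\end{proof}

\subsection{Biorthogonal wavelets}

A dyadic Riesz wavelet $\psi\in L^2(\R)$ is \emph{biorthogonal} if its dual basis is the wavelet system of some function $\widetilde\psi$. For $f\in L^2(\R)$ and $\xi\in[0,1)$ write $v_j^f(\xi)=\{\wh f(2^j(\xi+k))\}_{k\in\Z}\in\ell_2(\Z)$. For a biorthogonal wavelet it is known \cite{KKL,Bow03} that
\begin{equation}\label{eq:dimension}
\dim\operatorname{span}\{v_j^\psi(\xi):j\ge1\}=\sum_{j\ge1}\big\langle v_j^\psi(\xi),v_j^{\widetilde\psi}(\xi)\big\rangle\qquad\text{for a.e. }\xi .
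\end{equation}
This rules out density, for a reason similar to the one found for tight frames in \cite{Bow09}.

\begin{prop}
The biorthogonal wavelets form a nowhere dense subset of $L^2(\R)$.
\end{prop}
\begin{proof}
Let $d_f(\xi)$ be the Gram determinant of $v_1^f(\xi)$ and $v_2^f(\xi)$. Let $\mathcal F$ be the set of those $f$ for which $d_f$ vanishes on a subset of $[0,1)$ of measure at least $\frac12$. The right hand side of \eqref{eq:dimension} has integral $\sum_{j\ge1}2^{-j}\langle\psi,\widetilde\psi\rangle=1$. So every biorthogonal wavelet belongs to $\mathcal F$.

The set $\mathcal F$ is closed. Indeed, if $f_i\in\mathcal F$ and $f_i\to f$, then $d_{f_i}\to d_f$ almost everywhere along a subsequence. So $d_f$ vanishes almost everywhere on the upper limit of the corresponding zero sets, which has measure at least $\frac12$.

To see that $\mathcal F$ has empty interior, take $\wh{f_0}=\one_{[4,8)}$, for which $d_{f_0}=2$. For any $f$ and almost every $\xi$, the function $t\mapsto d_{f+tf_0}(\xi)$ is a polynomial of degree four in the real variable $t$. Almost every $\xi$ therefore lies in at most four of the zero sets, and $f+tf_0\in\mathcal F$ for at most eight values of $t$.
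\end{proof}

\end{document}
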